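\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}_+}

\title{\bfseries A Short Proof of the Wang--Xiong Theorems\\
on Critical Isolated Boundary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Xiong (2026) proved that the Sobolev critical equation in the
half-space, with zero Dirichlet data away from one boundary point, has a
global continuum of positive log-periodic solutions. This continuum can blow
up at only one period, and it does so along a unique smooth branch. We give a
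short proof of both results. The a priori estimates come from one inequality
of Harnack type and the monotonicity of the solutions, without the theory of
isolated simple blow-up points. The concentrating branch is extracted from the
continuum by a uniqueness argument, without Lyapunov--Schmidt reduction.
\end{abstract}

\section{Introduction}

Let $N\ge3$. For $1<q\le\frac{N+2}{N-2}$, the behavior of a positive solution
of $-\Delta u=u^q$ near an isolated interior singularity is known from the
work of Lions \cite{Lions}, Aviles \cite{Aviles}, Gidas--Spruck \cite{GS} and
Caffarelli--Gidas--Spruck \cite{CGS}. At the critical exponent the models are
the Fowler solutions, for which $|x|^{(N-2)/2}u$ is a constant or periodic
function of $\log|x|$.

Suppose instead that the singular point lies on the boundary and that $u$
vanishes on the rest of the boundary. For $\frac{N+1}{N-1}<q<\frac{N+2}{N-2}$,
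Bidaut-V\'eron--Ponce--V\'eron \cite{BVPV1,BVPV2} showed that a nonremovable
singularity is modeled on the homogeneous solution in the half-space, and they
asked whether this persists at the critical exponent. Singular solutions were
built by del Pino--Musso--Pacard \cite{DMP} near the lower end of this range;
see Ao--Katayama--Wei \cite{AKW} and Song--Zou \cite{SZ} for the rest of it.
The critical case was first studied by Xiong \cite{Xiong}. For the related
problem with the nonlinearity in the boundary condition, Jin--Liao--Xiong
\cite{JLX} have recently classified all singular solutions.

Put $a=\frac{N-2}2$ and $p=\frac{N+2}{N-2}$. The critical model problem is
\begin{equation}\label{eq:u}
-\Delta u=u^p\quad\text{in }\R^N_+,\qquad
u=0\quad\text{on }\partial\R^N_+\setminus\{0\}.
\end{equation}
In the variables $t=-\log|x|$, $z=x/|x|$, the function $v=|x|^au$ satisfies
\begin{equation}\label{eq:v}
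-Lv=v^p\quad\text{in }\R\times\Sp,\qquad
v=0\quad\text{on }\R\times\partial\Sp,
\end{equation}
where $L=\partial_{tt}+\Delta_{\mathbb S^{N-1}}-a^2$. By \cite{BVPV1}, there
is exactly one positive solution $\phi$ that is stationary, that is,
independent of $t$. Open Problem 2 of \cite{DMP} asks for a one-parameter
family of nonstationary periodic solutions. Wang--Xiong \cite{WX} found such a
family, and thereby answered the question of \cite{BVPV1} in the negative.
Our purpose is to give a simpler proof of their results.

The statements require some notation. Let $\Sigma_T=(\R/T\mathbb Z)\times\Sp$.
A $T$-periodic solution is \emph{bumpy} if one of its translates in $t$
satisfies
\begin{equation}\label{eq:bumpy}
v(-t,z)=v(t,z),\qquad \partial_tv<0\quad\text{in }(0,T/2)\times\Sp .
\end{equation}
Let $\lambda_1$ be the first Dirichlet eigenvalue of
$\mathscr A=-\Delta_{\mathbb S^{N-1}}+a^2-p\phi^{p-1}$ on $\Sp$, with
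eigenfunction $\psi_1>0$. Set $T_0=2\pi/\sqrt{|\lambda_1|}$, and let $T^*$ be
the only positive zero of
\begin{equation}\label{eq:M}
\mathscr M_N(T)=-2^{2-N}+2\sum_{k=1}^\infty e^{-akT}
\bigl[(1-e^{-kT})^{2-N}-(1+e^{-kT})^{2-N}\bigr].
\end{equation}
Fix $0<\alpha<\min\{1,\frac4{N-2}\}$. We identify a pair $(T,v)$ with the
point $(T,w)$ of $(0,\infty)\times C^{2,\alpha}_{\rm ax}(\overline{\Sigma_1})$,
where $w(s,z)=v(Ts,z)$. Topological notions refer to this space.

\begin{theorem}[{\cite[Theorem 1.1]{WX}}]\label{thm:main}
Let $N\ge3$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item A smooth curve of positive periodic solutions of \eqref{eq:v} bifurcates
from $(T_0,\phi)$. Each positive nonstationary periodic solution near
$(T_0,\phi)$ is a translate of a point of this curve.
\item The point $(T_0,\phi)$ belongs to a closed, connected, noncompact set
$\mathscr C$ of positive periodic solutions such that
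\[
0<\inf_{\mathscr C}T\le\sup_{\mathscr C}T<\infty,\qquad
\sup_{\mathscr C}\int_{\Sigma_T}v^{\frac{2N}{N-2}}\dd V<\infty .
\]
Along any sequence in $\mathscr C$ with $\|v_n\|_{L^\infty}\to\infty$, the
periods $T_n$ converge to $T^*$.
\item The curve of \textup{(i)} lies in $\mathscr C$. Apart from
$(T_0,\phi)$, all $(T,v)\in\mathscr C$ are bumpy with least period $T$.
\end{enumerate}
\end{theorem}

In \cite{WX}, the estimates in (ii) rest on the theory of isolated simple
blow-up points of Schoen \cite{Schoen}, Li \cite{Li} and Chen--Lin \cite{CL}.
That theory is followed by separate limiting arguments for $T\to0$, for the
energy, and for $T\to\infty$. We use instead the inequality
\begin{equation}\label{eq:key}
\max v\cdot\int_{\{|t|\le1\}}v^p\dd V\le C.
\end{equation}
It is a consequence of Schoen's Harnack inequality, for which we include the
moving spheres proof of Li--Zhang \cite{LZ}. It contains the energy bound, and
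two more estimates follow from it by counting. Each peak contributes a fixed
amount to the left side, so the period cannot be small. By monotonicity, a
large value away from a peak forces $v$ to be large on a long tube, and this
leads to the sharp pointwise bound. The upper bound for the period is then
obtained from an explicit barrier and one integration by parts. No
classification of entire solutions is needed.

The bifurcation argument is also shortened. One explicit Jacobi field gives
the Morse index and the nondegeneracy of $\phi$ together, and one eigenvalue
dichotomy gives all the qualitative properties of $\mathscr C$. We retain from
\cite{WX} the general bifurcation scheme, the test functions for the stability
inequality, and the identification of $T^*$ through the local Pohozaev
identity. Nothing proved in \cite{WX} is assumed. Besides linear elliptic
theory and the uniqueness of $\phi$, the proof of Theorem \ref{thm:main} uses
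only the two classical bifurcation theorems recalled in Theorem \ref{thm:bif}.

The same estimates yield the second theorem of Wang and Xiong. Let
$P=(0,e_N)$.

\begin{theorem}[{\cite[Theorem 1.2]{WX}}]\label{thm:branch}
There are $\mu_0>0$ and a smooth curve
$(0,\mu_0)\ni\mu\mapsto(T(\mu),v_\mu)\in\mathscr C$ such that $v_\mu$ is
bumpy with least period $T(\mu)$, $\max v_\mu=v_\mu(P)=\mu^{-a}$, and
$T(\mu)\to T^*$ as $\mu\downarrow0$. If $v$ is a positive bumpy solution with
least period $T$ and $\max v=v(P)>\mu_0^{-a}$, then $(T,v)=(T(\mu),v_\mu)$ for
exactly one $\mu$.
\end{theorem}

This branch is constructed in \cite{WX} by a Lyapunov--Schmidt reduction in
weighted spaces. We observe that no construction is necessary, since
$\mathscr C$ already contains solutions of every large height. It remains to
prove their uniqueness and nondegeneracy. We do both at once, by the method of
local Pohozaev identities of Deng--Lin--Yan \cite{DLY} and
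Guo--Musso--Peng--Yan \cite{GMPY}, with the period as an additional unknown.
Only here do we use the classification and nondegeneracy of the standard
bubble.

\medskip
\noindent\textit{Organization of the paper.}
Section \ref{sec:bif} produces the local curve and the set $\mathscr C$.
Section \ref{sec:blow} contains \eqref{eq:key}, its consequences, and the
computation of the limiting period. The proof of Theorem \ref{thm:main} is
completed in Section \ref{sec:bounds}, and Theorem \ref{thm:branch} is proved
in Section \ref{sec:unique}.

\medskip
\noindent\textit{Notation.}

\smallskip
\noindent
\begin{tabular}{@{}p{0.15\linewidth}p{0.8\linewidth}@{}}
$a,\ p$ & As above; $a(p-1)=2$, $a(p+1)=N$ and $p\le5$.\\[2pt]
$\theta$ & The polar angle, $z_N=\cos\theta$. The subscript ``ax'' indicates
dependence on $z$ through $\theta$ only.\\[2pt]
$\mathcal B_r(X),\ B_r(x)$ & Geodesic balls in the cylinder, and Euclidean
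balls.\\[2pt]
$\rho$ & $\rho=\min\{1,\max\{\operatorname{dist}(t,T\mathbb Z),\theta\}\}$, a
$1$-Lipschitz substitute for the distance to $P$ in $\Sigma_T$.\\[2pt]
$\widetilde f$ & $\widetilde f(x)=|x|^{-a}f(-\log|x|,x/|x|)$. We write
$u=\widetilde v$.\\[2pt]
$c,\ C$ & Positive constants depending only on $N$ and $\alpha$, unless stated
otherwise.
\end{tabular}

\smallskip
\noindent
Solutions are $C^2$ up to the boundary, and hence $C^{3,\alpha}$ by Schauder
theory.

\section{Local bifurcation and the global continuum}\label{sec:bif}

Here we prove Theorem \ref{thm:main}(i) and (iii), and show that $\mathscr C$
is noncompact.

\subsection{Symmetry and the spectral gap}

We use the maximum principle for sets of small volume, as in
Berestycki--Nirenberg \cite{BN}. Let $\Omega$ be a bounded open subset of
$\R^N$ or of $\Sigma_T$. Suppose that $-\Delta d=qd$ in $\Omega$ with
$|q|\le K$, and that $d\le0$ on $\partial\Omega$. Testing with $d_+$ and
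applying the Sobolev and H\"older inequalities, we see that
\begin{equation}\label{eq:SV}
\{d>0\}\text{ is empty or has volume at least }\delta,
\end{equation}
where $\delta>0$ depends only on $K$ and the ambient space. The first lemma
is known; see \cite[Proposition 1.1]{Xiong}.

\begin{lemma}\label{lem:sym}
A positive periodic solution of \eqref{eq:v} depends only on $(t,\theta)$ and
is nonincreasing in $\theta$.
\end{lemma}

\begin{proof}
Fix a unit vector $e\perp e_N$. For $0<\omega<\pi/2$, let $R_\omega$ be the
reflection in $z$ with normal $n_\omega=\cos\omega\,e-\sin\omega\,e_N$. On the
connected set $\Omega_\omega=\{(t,z)\in\Sigma_T:z\cdot n_\omega>0\}$ we have
$(R_\omega z)_N>z_N$. So $d_\omega=v-v\circ R_\omega$ is defined there and
solves a linear equation as above, with $K$ independent of $\omega$. It
vanishes where $z\cdot n_\omega=0$ and is negative on the rest of
$\partial\Omega_\omega$.

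Call $\omega$ admissible if $d_\omega\le0$ in $\Omega_\omega$. This is a
closed condition, and by \eqref{eq:SV} it holds for $\omega$ near $\pi/2$. It
is also open. Indeed, if $\omega$ is admissible, then $d_\omega<0$ in
$\Omega_\omega$ by the strong maximum principle. Hence the volume of
$\{d_{\omega'}>0\}$ tends to zero as $\omega'\to\omega$, and \eqref{eq:SV}
applies. Thus every $\omega$ is admissible. Letting $\omega\to0$ for all $e$
gives the symmetry. The choice $\omega=(\theta_1+\theta_2)/2$ gives
$v(t,\theta_2)\le v(t,\theta_1)$ for $\theta_1<\theta_2$.
\end{proof}

Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of
$\mathscr A$ on axial functions. Their nonvanishing is due to
Shioji--Watanabe \cite{SW}, and the Morse index was computed in \cite{WX}. The
proof below is a Sturm comparison of the kind familiar from Kwong
\cite{Kwong}.

\begin{lemma}\label{lem:gap}
We have $\lambda_1<0$ and $\lambda_2\ge1$.
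\end{lemma}

\begin{proof}
The first inequality follows from $\mathscr A\phi=-(p-1)\phi^p$. For the
second, set $Z=\sin\theta\,\phi'+a\cos\theta\,\phi$. Then
$\partial_{x_N}\widetilde\phi=-|x|^{-a}e^tZ$ solves the linearization of
\eqref{eq:u}, which means that $\mathscr AZ=Z$.

We claim that $Z$ has at most one zero in $(0,\pi/2)$. Put
$f=\sin^a\theta\,\phi$ and $D=\sin\theta\,\partial_\theta$. Then
$Df=\sin^a\theta\,Z$, and the equation $\phi''+2a\cot\theta\,\phi'-a^2\phi+\phi^p=0$
becomes
\[
D^2f=\cos\theta\,Df+a(a-1)f-f^p .
\]
The quantity $E=\frac12(Df)^2-\frac12a(a-1)f^2+\frac1{p+1}f^{p+1}$ vanishes at
$\theta=0$, and $DE=\cos\theta\,(Df)^2\ge0$. So $E\ge0$. At a zero of $Df$
this gives $a(a-1)\le\frac2{p+1}f^{p-1}<f^{p-1}$, and therefore $D^2f<0$. Thus
$Df$ crosses each of its zeros downward, which proves the claim.

An axial eigenfunction for $\lambda_2$ vanishes at some
$\theta_1\in(0,\pi/2)$. On at least one of the domains $\{\theta<\theta_1\}$
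and $\{\theta_1<\theta<\pi/2\}$, either $Z$ or $-Z$ is a positive solution of
$(\mathscr A-1)Z=0$. All Dirichlet eigenvalues of $\mathscr A$ on that domain
are then at least $1$, and $\lambda_2$ is one of them.
\end{proof}

\subsection{Local bifurcation}

Let $\mathscr Y$ consist of the functions in
$C^\alpha_{\rm ax}(\overline{\Sigma_1})$ that are even in $s$, and let
$\mathscr X$ consist of those in $C^{2,\alpha}_{\rm ax}(\overline{\Sigma_1})$
that are even in $s$ and vanish on $\partial\Sigma_1$. The operator
$A_T=-T^{-2}\partial_{ss}-\Delta_{\mathbb S^{N-1}}+a^2$ is an isomorphism from
$\mathscr X$ to $\mathscr Y$. Define
\[
\mathscr F(T,w)=A_Tw-w_+^p,\qquad \mathscr K(T,w)=A_T^{-1}(w_+^p).
\]
By the maximum principle, a zero $w\ne0$ of $\mathscr F(T,\cdot)$ is a
positive solution with $\max w\ge a^a$.

Since $\alpha<\min\{1,p-1\}$, the map $w\mapsto w_+^{p-1}$ is continuous from
$C^1$ to $C^\alpha$ by interpolation. So $w\mapsto w_+^p$ is continuously
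differentiable between these spaces. Hence $\mathscr K$ is of class $C^1$, and
it is compact on bounded sets with $T$ away from zero. Near a positive
solution, $\mathscr F$ and $\mathscr K$ are smooth. To see this, write
$w^p=z_N^p(w/z_N)^p$ as in \cite{WX}. The linear map $w\mapsto w/z_N$ is
bounded from $\mathscr X$ to $C^\alpha$, and $\inf w/z_N>0$ by the Hopf lemma.

\begin{theorem}\label{thm:bif}
Let $\mathscr X,\mathscr Y$ be Banach spaces and $\phi\in\mathscr X$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item \textup{(Crandall--Rabinowitz \cite{CR}.)} Let $\mathscr F$ be smooth
near $(T_0,\phi)$, with values in $\mathscr Y$ and $\mathscr F(T,\phi)=0$.
Suppose that the kernel of $D_w\mathscr F(T_0,\phi)$ is spanned by $h\ne0$,
and that its range has codimension one and does not contain
$D_{Tw}\mathscr F(T_0,\phi)h$. Then the zeros of $\mathscr F$ near
$(T_0,\phi)$ consist of the line $w=\phi$ and one smooth curve
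$(T_\varepsilon,w_\varepsilon)
=(T_0+O(\varepsilon),\phi+\varepsilon h+O(\varepsilon^2))$.
\item \textup{(Rabinowitz \cite{Rab}; see \cite[Section II.3]{Kie}.)} Let
$\mathscr K:(0,\infty)\times\mathscr X\to\mathscr X$ be of class $C^1$ and
compact on bounded sets with $T$ away from zero, with
$\mathscr K(T,\phi)=\phi$. Suppose that $1$ is not an eigenvalue of
$D_w\mathscr K(T,\phi)$ for $T\ne T_0$ near $T_0$, and that the total
algebraic multiplicity of its eigenvalues in $(1,\infty)$ changes parity at
$T_0$. Then the component of $(T_0,\phi)$ in the closure of
$\{(T,w):w=\mathscr K(T,w),\ w\ne\phi\}$ is noncompact or contains a point
$(T,\phi)$ with $T\ne T_0$.
\end{enumerate}
\end{theorem}

Let $\mathscr H=(0,\frac12)\times\Sp$. For $q\in L^\infty(\mathscr H)$, denote
by $\kappa_1(T,q)<\kappa_2(T,q)$ the first two Dirichlet eigenvalues of
$A_T-q$ on $\mathscr H$. They are continuous in $(T,q)$, and separation of
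variables gives
\begin{equation}\label{eq:kappa}
\kappa_1(T,p\phi^{p-1})=\lambda_1+4\pi^2T^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
On even axial functions, the self-adjoint operator
$D_w\mathscr F(T,\phi)=-T^{-2}\partial_{ss}+\mathscr A$ has the eigenvalues
\begin{equation}\label{eq:eig}
\lambda_j+4\pi^2k^2T^{-2},\qquad j\ge1,\ k\ge0 .
\end{equation}
By Lemma \ref{lem:gap}, its kernel at $T_0$ is spanned by
$h=\psi_1\cos2\pi s$, and its range is $\mathscr Y\cap h^\perp$. As
$D_{Tw}\mathscr F(T_0,\phi)h=-8\pi^2T_0^{-3}h$, Theorem \ref{thm:bif}(a) gives
the curve and its uniqueness in $\mathscr X$.

Now let $(T,w)$ be any positive periodic solution near $(T_0,\phi)$. It is
axial by Lemma \ref{lem:sym}. Translate it so that
$\int_{\Sigma_1}w\psi_1\sin2\pi s=0$, and set $d(s,z)=w(s,z)-w(-s,z)$. Then
$d=0$ on $\partial\mathscr H$ and $(A_T-q)d=0$, with $q$ uniformly close to
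$p\phi^{p-1}$. By \eqref{eq:kappa} and continuity, $\kappa_2(T,q)>0$. So $d$
is either zero or a first eigenfunction on $\mathscr H$. The latter is
impossible, since $d$ is orthogonal to the positive function
$\psi_1\sin2\pi s$. Thus $w\in\mathscr X$.
\end{proof}

\subsection{Global continuation}

Let $\mathscr S$ be the set of positive solutions
$(T,w)\in(0,\infty)\times\mathscr X$ with $w\ne\phi$. Because $\max w\ge a^a$,
its closure consists of positive solutions and is separated from the line
$w=0$. We define $\mathscr C$ to be the component of $(T_0,\phi)$ in
$\overline{\mathscr S}$. It is closed, contains the local curve, and is
invariant under the shift $s\mapsto s+\frac12$. The use of $\kappa_1$ and
$\kappa_2$ in the next proof goes back to Dancer \cite{Dancer}.

\begin{proposition}\label{prop:C}
The set $\mathscr C$ is noncompact, and every element other than $(T_0,\phi)$
is bumpy with least period $T$.
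\end{proposition}

\begin{proof}
If $(T,w)\in\mathscr S$, then $w_s\not\equiv0$ by the uniqueness of $\phi$.
Moreover $w_s=0$ on $\partial\mathscr H$ and $(A_T-pw^{p-1})w_s=0$. Hence
exactly one of the conditions
\begin{equation}\label{eq:dich}
\kappa_1(T,pw^{p-1})=0,\qquad \kappa_2(T,pw^{p-1})\le0
\end{equation}
holds, and the first means that $w_s$ has a strict sign in $\mathscr H$. The
two conditions are closed and mutually exclusive, so they split
$\overline{\mathscr S}$ into two disjoint closed sets. The first holds at
$(T_0,\phi)$, and therefore on all of $\mathscr C$.

By \eqref{eq:kappa}, it follows that $(T,\phi)\in\mathscr C$ only for $T=T_0$.
Every other element of $\mathscr C$ satisfies \eqref{eq:bumpy}, possibly after
a shift by half a period. It then has one maximum in $t$ per period, so its
least period is $T$.

Finally, $D_w\mathscr K(T,\phi)=A_T^{-1}p\phi^{p-1}$ is symmetric for the
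scalar product $\int A_Tf\cdot g$. By the min--max principle, it has as many
eigenvalues above $1$ as there are negative numbers in \eqref{eq:eig}. There
is one for $T<T_0$ and there are two for $T_0<T<2T_0$, and on these intervals
none of the numbers vanishes. Theorem \ref{thm:bif}(b) now shows that
$\mathscr C$ is noncompact.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

From now on we work in the variable $t$. Let $\mathscr B$ be the set of all
pairs $(T,v)$ in which $v$ is a positive $T$-periodic solution satisfying
\eqref{eq:bumpy}. For such a pair, Lemma \ref{lem:sym} shows that
\[
M:=v(P)=\max v,\qquad\text{and we put}\quad \mu:=M^{-1/a}.
\]
Since $-v_t$ is a first Dirichlet eigenfunction on the half period, with
eigenvalue zero, we have the stability inequality
\begin{equation}\label{eq:stab}
\int\bigl(|\nabla\zeta|^2+a^2\zeta^2-pv^{p-1}\zeta^2\bigr)\dd V\ge0,
\qquad \zeta\in H_0^1\bigl((0,T/2)\times\Sp\bigr).
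\end{equation}
The choice $\zeta=z_N\sin(2\pi t/T)$ gives $4\pi^2T^{-2}+N^2/4\le p\mu^{-2}$,
and so
\begin{equation}\label{eq:mu}
\mu<\min\{T,2\}.
\end{equation}

\subsection{Green functions}

Let $c_N=1/((N-2)|\mathbb S^{N-1}|)$. Transplanting the Green function of the
half-space, we find that the Dirichlet Green function of $-L$ on
$\R\times\Sp$ is
\begin{equation}\label{eq:G}
G\bigl((t,z),(t',z')\bigr)=c_N\bigl[A^{-a}-(A+4z_Nz_N')^{-a}\bigr],\qquad
A=2\cosh(t-t')-2z\cdot z'.
\end{equation}
On $\Sigma_T$ it is $G_T((t,z),Y)=\sum_{k\in\mathbb Z}G((t+kT,z),Y)$. For $T$
in a compact subset of $(0,\infty)$, the series gives
\begin{equation}\label{eq:Gbound}
0\le G_T(X,Y)\le C\operatorname{dist}_{\Sigma_T}(X,Y)^{2-N}.
\end{equation}
Write $g_T=G_T(\cdot,P)$. The function
$\widetilde g_T-c_N|x-e_N|^{2-N}$ is harmonic near $e_N$. By \eqref{eq:G} and
\eqref{eq:M}, its value at $e_N$ is
\begin{equation}\label{eq:reg}
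c_N\Bigl(-2^{2-N}+2\sum_{k\ge1}h(kT)\Bigr)=c_N\mathscr M_N(T),\qquad
h(s)=\Bigl(2\sinh\frac s2\Bigr)^{2-N}\Bigl(1-\tanh^{N-2}\frac s2\Bigr).
\end{equation}
Both factors of $h$ are positive with negative derivative. Also
$h(0+)=\infty$, and $h,h'$ decay exponentially. Hence $\mathscr M_N'<0$, and
$\mathscr M_N$ decreases from $+\infty$ to $-2^{2-N}$. In particular $T^*$ is
well defined.

\subsection{The pointwise bound}

The next lemma is a weak form of Schoen's Harnack inequality. The argument is
that of Li--Zhang \cite{LZ}.

\begin{lemma}\label{lem:harnack}
Let $u\in C^2(\overline{B_r(0)})$ be a positive solution of $-\Delta u=u^p$
with $u\le2^au(0)$. Then
\[
u(0)\min_{\overline{B_r(0)}}u\le Cr^{2-N}.
\]
\end{lemma}

\begin{proof}
If not, scaling produces solutions $u_n\le2^a$ on balls
$\overline{B_{R_n}(0)}$ with $u_n(0)=1$ and $R_n^{N-2}\min u_n\to\infty$. Then
$R_n\to\infty$, and a subsequence converges in $C^2_{\rm loc}(\R^N)$ to a
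solution $U$ with $U(0)=1$.

Fix $x\in\R^N$ and $\Lambda>0$. For $0<\lambda<\Lambda$, the Kelvin transform
\[
u_n^\lambda(y)=\Bigl(\frac\lambda{|y-x|}\Bigr)^{N-2}
u_n\Bigl(x+\frac{\lambda^2(y-x)}{|y-x|^2}\Bigr)
\le2^a\Bigl(\frac\lambda{|y-x|}\Bigr)^{N-2}
\]
solves the same equation in
$\Omega_\lambda=B_{R_n}(0)\setminus\overline{B_\lambda(x)}$. So
$d_\lambda=u_n^\lambda-u_n$ solves a linear equation there, with a uniformly
bounded coefficient, and it vanishes on $\partial B_\lambda(x)$. For large $n$
it is negative on $\partial B_{R_n}(0)$ for all $\lambda<\Lambda$, because
$R_n^{N-2}\min u_n\to\infty$. Fix such an $n$. By the displayed bound, the
volume of $\{d_\lambda>0\}$ tends to zero with $\lambda$. Thus
\eqref{eq:SV} gives $d_\lambda\le0$ for small $\lambda$. The set of $\lambda$
with $d_\lambda\le0$ is open and closed in $(0,\Lambda)$, exactly as in the
proof of Lemma \ref{lem:sym}, so it is the whole interval.

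In the limit, $U^\lambda\le U$ outside $B_\lambda(x)$ for every $x$ and
$\lambda$, with equality on $\partial B_\lambda(x)$. Comparing radial
derivatives on this sphere, we get $aU(y)+(y-x)\cdot\nabla U(y)\ge0$ for all
$x\ne y$. Since $x$ is arbitrary, $\nabla U\equiv0$. This contradicts
$-\Delta U(0)=1$.
\end{proof}

\begin{proposition}\label{prop:bound}
There is $T_-=T_-(N)>0$ such that every $(T,v)\in\mathscr B$ satisfies
$T\ge T_-$ and
\begin{gather}
c\le M\int_{\{|t|\le1\}}v^p\dd V\le C,\qquad
Mv\ge cz_N\quad\text{for }|t|\le1,\label{eq:mass}\\
Mv\le C(\mu+\rho)^{2-N}\quad\text{everywhere}.\label{eq:point}
\end{gather}
\end{proposition}

\begin{proof}
We regard $v$ as a function on $\R\times\Sp$ and set
$m=\int_{\{|t|\le1\}}v^p\dd V$.

\emph{Step 1. Proof of \eqref{eq:mass} and the lower period bound.}
By \eqref{eq:G}, $G\ge cz_Nz_N'$ when $|t-t'|\le2$. Since $v$ is nonincreasing
in $\theta$, Green's representation gives, for $|t|\le1$,
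\[
v(t,z)\ge cz_N\int_{\{|t'|\le1\}}z_N'v^p\dd V\ge cmz_N .
\]
On $\overline{B_{1/2}(e_N)}$ we therefore have $cm\le u\le2^aM=2^au(e_N)$.
Lemma \ref{lem:harnack} yields $Mm\le C$.

On the other hand, $v^{p-1}\le\mu^{-2}$, so the ordinary Harnack inequality
gives $v\ge cM$ on each ball $\mathcal B_{\mu/4}((kT,e_N))$. By \eqref{eq:mu},
these balls are disjoint, and those with $|kT|\le\frac12$ lie in
$\{|t|\le1\}$. Each contributes at least $cM^{p+1}\mu^N=c$ to $Mm$. Hence
\[
c\max\{1,T^{-1}\}\le Mm\le C.
\]
This proves $T\ge T_-$ and \eqref{eq:mass}. It also gives
\begin{equation}\label{eq:slab}
\int_{\{|t|\le1\}}v^{p+1}\dd V\le Mm\le C .
\end{equation}

\emph{Step 2. The bound $\rho^av\le C$.}
Let $X_0=(t_0,\theta_0)$ be a maximum point of $\rho^av$. By monotonicity, we
may assume that $0\le t_0\le\min\{1,T/2\}$ and $\theta_0\le1$, so that
$\rho_0:=\rho(X_0)=\max\{t_0,\theta_0\}$. Write $v(X_0)=\ell^{-a}$. We must
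show that $\rho_0\le C\ell$, and we may suppose that $\rho_0\ge4\ell$.

The ball $\mathcal B_{2\ell}(X_0)$ lies in $\{\theta\le\frac32\}$, and on it
$\rho\ge\rho_0/2$, whence $v\le2^a\ell^{-a}$. The ordinary Harnack inequality
gives $v\ge c\ell^{-a}$ on $\mathcal B_\ell(X_0)$. By monotonicity in $t$ and
$\theta$, the same lower bound holds on
\[
\bigl\{0\le t\le\max\{t_0,\ell/2\},\ \ \theta\le\max\{\theta_0,\ell/2\}\bigr\}.
\]
This set lies in $\{|t|\le1\}$ and has volume at least $c\rho_0\ell^{N-1}$.
Since $a(p+1)=N$, estimate \eqref{eq:slab} gives $\rho_0/\ell\le C$.

\emph{Step 3. Proof of \eqref{eq:point}.}
Let $r_0=\frac18\min\{1,T_-\}$. In $B_{2r_0}(e_N)$ we have
$|t|\le4r_0\le T/2$, and $\rho$ is comparable to $|x-e_N|$. By Step 2,
$u^{p-1}\le C|x-e_N|^{-2}$ there. For $0<r\le r_0$, the Harnack inequality on
annuli, the superharmonicity of $u$, and Lemma \ref{lem:harnack} give
\[
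\max_{\partial B_r(e_N)}u\le C\min_{\partial B_r(e_N)}u
=C\min_{\overline{B_r(e_N)}}u\le CM^{-1}r^{2-N}.
\]
If a point $(t,\theta)$ with $|t|\le T/2$ lies outside $B_{r_0}(e_N)$, then
the path $(\sigma t,\sigma\theta)$, $0\le\sigma\le1$, meets
$\partial B_{r_0}(e_N)$. As $v$ is nonincreasing along the path, $Mv\le C$ at
that point. Thus $Mv\le C\rho^{2-N}$ everywhere. Together with
$Mv\le M^2=\mu^{2-N}$, this is \eqref{eq:point}.
\end{proof}

Since $-L(Mv)=\mu^2(Mv)^p$, Schauder estimates and \eqref{eq:point} give, up
to the lateral boundary,
\begin{equation}\label{eq:C2}
\|Mv\|_{C^{2,\alpha}(\{\rho\ge r\})}\le C_r\qquad(0<r\le1).
\end{equation}

\subsection{The limiting period}

With $r_0$ as above, let $B=B_{r_0}(e_N)$ and define the quadratic form
\[
\mathcal P(f)=\int_{\partial B}
\Bigl(af\partial_\nu f+r_0(\partial_\nu f)^2-\frac{r_0}2|\nabla f|^2\Bigr)\dd S .
\]
For positive $f\in C^2(\overline B)$, the Pohozaev identity reads
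\begin{equation}\label{eq:poh}
\int_B(\Delta f+f^p)\bigl(af+(x-e_N)\cdot\nabla f\bigr)\dd x
=\mathcal P(f)+\frac{r_0}{p+1}\int_{\partial B}f^{p+1}\dd S .
\end{equation}
For a function harmonic in the punctured ball, the same computation on annuli
shows that the integral defining $\mathcal P$ does not depend on the radius.
Shrinking the radius to zero and using \eqref{eq:reg}, we obtain
\begin{equation}\label{eq:Pg}
\mathcal P(\widetilde g_T)=-ac_N\mathscr M_N(T)\qquad\text{for }T>4r_0 .
\end{equation}

\begin{proposition}\label{prop:limit}
Let $(T_n,v_n)\in\mathscr B$, with $M_n\to\infty$ and $T_n\to T<\infty$. Then
$T=T^*$. Along a subsequence, $M_nv_n\to\gamma g_{T^*}$ for some $\gamma>0$,
in $C^2$ on compact subsets of $\R\times\overline{\Sp}$ that contain no pole.
\end{proposition}

\begin{proof}
By \eqref{eq:point}, $M_nv_n^p\le C\mu_n^2(\mu_n+\rho)^{-N-2}$. So the
measures $M_nv_n^p\dd V$ on $\Sigma_{T_n}$ have bounded mass, and their
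densities tend to zero uniformly away from $P$. By \eqref{eq:mass}, a
subsequence converges to $\gamma\delta_P$ with $\gamma>0$. The representation
$M_nv_n=\int_{\Sigma_{T_n}}G_{T_n}(\cdot,Y)M_nv_n^p(Y)\dd V_Y$ and
\eqref{eq:Gbound} give $M_nv_n\to\gamma g_T$ pointwise away from the poles.
By \eqref{eq:C2}, the convergence is locally in $C^2$. Finally,
\eqref{eq:poh} gives
\begin{equation}\label{eq:PM}
\mathcal P(M_nu_n)=-\frac{r_0\mu_n^2}{p+1}\int_{\partial B}(M_nu_n)^{p+1}\dd S
\longrightarrow0 .
\end{equation}
Hence $\mathscr M_N(T)=0$ by \eqref{eq:Pg}.
\end{proof}

\section{Uniform period and energy bounds}\label{sec:bounds}

Only the upper bound for the period is still missing. We show that a solution
with a long period is very small at $t=\pm T/2$. We then apply the identity
that Esteban--Lions \cite{EL} used for nonexistence in a half-space.

\begin{proposition}\label{prop:upper}
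Every $(T,v)\in\mathscr B$ satisfies $T\le C$ and
$\int_{\Sigma_T}v^{p+1}\dd V\le C$.
\end{proposition}

\begin{proof}
\emph{Step 1. Smallness far from the peak.}
We may assume that $T\ge4$. By \eqref{eq:C2} and \eqref{eq:mu}, both $Mv$ and
$v$ are bounded in $C^1$ on $\{1\le t\le T-1\}$. For $2\le R\le T/2$, let
$\chi=\sin\frac{\pi(t-1)}{R-1}$ on $[1,R]$ and $\chi=0$ elsewhere. Take
$\zeta=\chi v$ in \eqref{eq:stab}, and subtract \eqref{eq:v} tested with
$\chi^2v$. This gives
\[
(p-1)\int\chi^2v^{p+1}\dd V\le\int(\chi')^2v^2\dd V\le\frac C{R-1}.
\]
Since $v$ decreases in $t$, we get $\int_{\Sp}v(R,z)^{p+1}\le C(R-1)^{-2}$. In
view of the $C^1$ bound, we can fix $R=R(N)$ such that $v(R,\cdot)\le1$
whenever $T\ge2R$. Assume from now on that $T\ge2R+2$. Then $v\le1$ on
$\{R\le t\le T-R\}$.

\emph{Step 2. Exponential decay.}
The function $\beta=z_N\cosh(t-T/2)$ satisfies
$-L\beta=(N^2/4-1)\beta\ge\beta$. On $\{R<t<T-R\}$ it is therefore a
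supersolution for $-L-v^{p-1}$. This operator obeys the maximum principle
there, as its first eigenvalue is at least $N^2/4-1>0$. At $t=R$ and $t=T-R$,
the $C^1$ bound gives $Mv\le Cz_N$. Hence $Mv\le C\beta/\cosh(T/2-R)$ in
between. By the gradient estimate and periodicity,
\begin{equation}\label{eq:ends}
M(v+|\nabla v|)\le Ce^{-T/2}\qquad\text{at }t=\pm T/2 .
\end{equation}

\emph{Step 3. Conclusion.}
By \eqref{eq:u}, the vector field
\[
\partial_{x_N}u\,\nabla u-\Bigl(\frac12|\nabla u|^2-\frac{u^{p+1}}{p+1}\Bigr)e_N
\]
is divergence free. Consider its flux out of
$\R^N_+\cap\{e^{-T/2}<|x|<e^{T/2}\}$. The flat part of the boundary
contributes $-\frac12\int(\partial_{x_N}u)^2$, which is at most $-cM^{-2}$ by
the second estimate in \eqref{eq:mass}. On a hemisphere $|x|=r$, the field is
bounded by $Cr^{-N}(v^2+|\nabla v|^2+v^{p+1})$. So by \eqref{eq:ends}, the two
hemispheres contribute at most $Ce^{T/2}M^{-2}e^{-T}$ in absolute value. The
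total flux is zero, whence $c\le Ce^{-T/2}$ and $T\le C$.

The energy bound now follows from \eqref{eq:slab} and the monotonicity in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Proposition \ref{prop:C} gives (iii), and shows that the closed connected set
$\mathscr C$ is noncompact. Each element of $\mathscr C$ other than
$(T_0,\phi)$ has a translate in $\mathscr B$. So Propositions \ref{prop:bound}
and \ref{prop:upper} bound the period and the energy on $\mathscr C$. If
$\|v_n\|_{L^\infty}\to\infty$, then the bounded sequence $T_n$ has $T^*$ as
its only limit point, by Proposition \ref{prop:limit}.
\end{proof}

\section{Local uniqueness and the concentrating branch}\label{sec:unique}

We recall two facts about the bubble $U(y)=(1+\frac{|y|^2}{N(N-2)})^{-a}$. It
is the only positive solution of $-\Delta U=U^p$ in $\R^N$ with
$\max U=U(0)=1$; see \cite[Corollary 8.2]{CGS}. The solutions of
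$-\Delta\xi=pU^{p-1}\xi$ in $\mathcal D^{1,2}(\R^N)$ are spanned by
$aU+y\cdot\nabla U$ and $\partial_1U,\dots,\partial_NU$; see
\cite[Appendix D]{Rey}. In particular, such a solution is zero if it vanishes
at the origin together with its gradient.

\begin{proposition}\label{prop:unique}
There is $M_0$ such that the following hold for $M>M_0$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item At most one pair $(T,v)\in\mathscr B$ has $v(P)=M$.
\item At such a pair, the map $(T,w)\mapsto(\mathscr F(T,w),w(P))$ on
$(0,\infty)\times\mathscr X$ has injective derivative.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (i) or (ii) fails along a sequence $M\to\infty$. We omit the
index and pass to subsequences freely.

\emph{Step 1. A common linear problem.}
If (i) fails, take distinct pairs $(T,v)$ and $(\bar T,\bar v)$ of height $M$
with $T\le\bar T$, and set
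\[
\tau=\bar T-T,\qquad \xi=M(\bar v-v).
\]
If (ii) fails, take $(\tau,\eta)\ne0$ in the kernel, so that
$(A_T-pw^{p-1})\eta=-2\tau T^{-3}w_{ss}$ and $\eta(P)=0$. In this case set
\[
(\bar T,\bar v)=(T,v),\qquad
\xi(t,z)=M\Bigl(\eta(t/T,z)-\frac\tau T\,tv_t(t,z)\Bigr).
\]
In both cases, we consider $\xi$ on $Q=[-T/2,T/2]\times\overline{\Sp}$, and
$(\tau,\xi)\ne0$. The function $\xi$ is axial, even in $t$, and zero on the
lateral boundary, and
\begin{equation}\label{eq:lin}
-L\xi=b\xi,\qquad \xi(P)=0,\qquad \xi_t(T/2,\cdot)=-\frac\tau2J .
\end{equation}
Here $b=p\int_0^1(v+\sigma(\bar v-v))^{p-1}\dd\sigma$, and $J$ is the mean of
$M\bar v_{tt}$ over $T/2\le t\le\bar T/2$, or its value at $T/2$ if
$\bar T=T$. In the first case we have used
$v_t(T/2,\cdot)=\bar v_t(\bar T/2,\cdot)=0$, and in the second
$(L+pv^{p-1})(tv_t)=2v_{tt}$.

Let $\mathcal P(\cdot,\cdot)$ be the symmetric bilinear form of $\mathcal P$.
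We also have
\begin{equation}\label{eq:bil}
\bigl|\mathcal P\bigl(Mu+M\bar u,\widetilde\xi\,\bigr)\bigr|
\le C\mu^2\max_{\partial B}|\widetilde\xi|.
\end{equation}
In the first case, subtract the identities \eqref{eq:PM} for $u$ and $\bar u$.
In the second, apply \eqref{eq:poh} to $u+\varepsilon\widetilde\xi$, for which
the left side is $O(\varepsilon^2)$, and differentiate at $\varepsilon=0$.

With $b$ and $J$ fixed, \eqref{eq:lin} and \eqref{eq:bil} are homogeneous in
$(\tau,\xi)$. We may thus normalize so that
\begin{equation}\label{eq:norm}
|\tau|+\sup_Q\,(\mu+\rho)^{N-2}|\xi|=1,
\end{equation}
and assume that $\tau\to\tau_\infty$. By Propositions \ref{prop:upper} and
\ref{prop:limit}, both periods tend to $T^*$, while $Mv\to\gamma g_{T^*}$ and
$M\bar v\to\bar\gamma g_{T^*}$ with $\gamma,\bar\gamma>0$.

\emph{Step 2. The core.}
In the variable $y=(x-e_N)/\mu$, both $u/M$ and $\bar u/M$ converge locally to
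$U$. The functions $\mu^{N-2}\widetilde\xi$ converge in $C^1_{\rm loc}$ to a
solution $\xi_\infty$ of $-\Delta\xi_\infty=pU^{p-1}\xi_\infty$. By
\eqref{eq:norm}, $\xi_\infty=O(|y|^{2-N})$, so
$\xi_\infty\in\mathcal D^{1,2}$ by the gradient estimate. Since $\xi(P)=0$,
and $\nabla\xi(P)=0$ by symmetry, we conclude that $\xi_\infty=0$. Hence
$(\mu+\rho)^{N-2}\xi\to0$ uniformly on $\{\rho\le R\mu\}$ for each fixed $R$.
Moreover $0\le b\le C\mu^2(\mu+\rho)^{-4}$ by \eqref{eq:point}. Treating
$\rho\le R\mu$ and $\rho\ge R\mu$ separately, we find
\[
|b\xi|\le o(1)\,\mu(\mu+\rho)^{-N-1}\quad\text{uniformly in }Q.
\]
It follows that
\begin{equation}\label{eq:pot}
\Psi(X):=\int_{\Sigma_T}G_T(X,Y)|b\xi|(Y)\dd V_Y
\le o(1)\,(\mu+\rho(X))^{2-N}.
\end{equation}
To check this, put $\sigma=\mu+\rho(X)$ and use \eqref{eq:Gbound}. On
$\{\operatorname{dist}(X,Y)\ge\sigma/2\}$, the kernel is at most
$C\sigma^{2-N}$, and $\int\mu(\mu+\rho)^{-N-1}\dd V\le C$. On the complement,
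$\mu+\rho(Y)\ge\sigma/2$, and the kernel has integral at most $C\sigma^2$.

\emph{Step 3. The profile of $\xi$.}
Let $\dot g_T=\partial_Tg_T$, taken at fixed $(t,z)$. The singular term $k=0$
of the series for $g_T$ does not depend on $T$. So $\dot g_T$ is a smooth,
uniformly bounded, even solution of $L\dot g_T=0$ in $Q$, and it vanishes on
the lateral boundary. Differentiating $\partial_tg_T(T/2,\cdot)=0$ with
respect to $T$ gives
$\partial_t\dot g_T(T/2,\cdot)=-\frac12\partial_{tt}g_T(T/2,\cdot)$.
Therefore $\zeta=\xi-\tau\bar\gamma\dot g_T$ satisfies
\[
-L\zeta=b\xi,\qquad
\zeta_t(T/2,\cdot)=-\frac\tau2\bigl(J-\bar\gamma\,\partial_{tt}g_T(T/2,\cdot)\bigr)=o(1),
\]
by the $C^2$ convergence of $M\bar v$. The function $\Psi$ is even and
periodic, so $\Psi_t=0$ at $t=\pm T/2$. Also $L\cosh(at)=0$. The maximum
principle, with Dirichlet conditions on the lateral boundary and Neumann
conditions at $t=\pm T/2$, now gives $|\zeta|\le\Psi+o(1)\cosh(at)$. By
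\eqref{eq:pot},
\begin{equation}\label{eq:profile}
\sup_Q\,(\mu+\rho)^{N-2}\bigl|\xi-\tau\bar\gamma\dot g_T\bigr|\longrightarrow0 .
\end{equation}

\emph{Step 4. The period.}
By \eqref{eq:profile} and interior estimates, $\widetilde\xi$ converges in
$C^1$ near $\partial B$ to
$\tau_\infty\bar\gamma\,\partial_T\widetilde g_T|_{T=T^*}$. Passing to the
limit in \eqref{eq:bil} and using \eqref{eq:Pg}, we obtain
\[
0=\frac12\tau_\infty\bar\gamma(\gamma+\bar\gamma)
\frac{\dd}{\dd T}\mathcal P(\widetilde g_T)\Big|_{T=T^*}
=-\frac{ac_N}2\,\tau_\infty\bar\gamma(\gamma+\bar\gamma)\mathscr M_N'(T^*).
\]
As $\mathscr M_N'(T^*)<0$, we have $\tau_\infty=0$. Then \eqref{eq:profile}
contradicts \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
The function $\max v$ is unbounded on $\mathscr C$. Otherwise, the period
bounds, $W^{2,q}$ estimates and the equation $w=\mathscr K(T,w)$ would make
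$\mathscr C$ compact. Since $\mathscr C$ is connected, $\max v$ takes every
value above $\max\phi$. We may assume that $M_0>\max\phi$, and we put
$\mu_0=M_0^{-1/a}$. For $\mu<\mu_0$, the invariance of $\mathscr C$ under the
half-period shift provides a pair
$(T(\mu),v_\mu)\in\mathscr C\cap\mathscr B$ with $v_\mu(P)=\mu^{-a}$. By
Proposition \ref{prop:unique}(i), it is the only element of $\mathscr B$ with
this height. A bumpy solution with its maximum at $P$ satisfies
\eqref{eq:bumpy} without translation, so the uniqueness assertion follows.
Theorem \ref{thm:main} gives the least period and the limit $T(\mu)\to T^*$.

It remains to prove smoothness. The map
$(T,w)\mapsto(w-\mathscr K(T,w),w(P))$ is smooth near $(T(\mu),v_\mu)$. Its
derivative there is a compact perturbation of the isomorphism
$(\tau,\eta)\mapsto(\eta,\tau)$, and is injective by Proposition
\ref{prop:unique}(ii). By the inverse function theorem, the nearby preimages
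of $(0,\nu^{-a})$, for $\nu$ near $\mu$, form a smooth curve in $\mathscr S$.
On this curve $\kappa_2>0$ by continuity. So by \eqref{eq:dich}, $w_s$ has a
strict sign in $\mathscr H$, and the sign is negative, again by continuity.
The curve thus lies in $\mathscr B$, and by uniqueness it coincides with
$\nu\mapsto(T(\nu),v_\nu)$.
\end{proof}

\end{document}
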